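\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\baselineskip=14pt

\title{\bf A short proof of uniqueness and nondegeneracy\\ for the critical Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Du and Yang which classifies the positive solutions of
$$
-\Delta u=\left(I_{\mu}\ast u^{2^{\ast}_{\mu}}\right)u^{2^{\ast}_{\mu}-1},\quad x\in\R^{N},
$$
in integral form and under local integrability alone. Here $N\geq3$, $0<\mu<N$, $\mu\leq4$, $I_\mu$ is the Riesz potential and $2^{\ast}_{\mu}=\frac{2N-\mu}{N-2}$. In place of moving planes or spheres, we choose about each point a ball on which the linearized problem has first eigenvalue zero. Convexity then forces the solution to equal its Kelvin transform, and a second moment gives its explicit form. The same linearized operator yields nondegeneracy for all $0<\mu<N$.
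\end{abstract}

\section{Introduction}

This paper concerns the positive solutions of
\begin{equation}\label{cc}
-\Delta u=\left(I_{\mu}\ast u^{p}\right)u^{p-1},\quad x\in\R^{N},\qquad p=2^{\ast}_{\mu}=\frac{2N-\mu}{N-2},
\end{equation}
where $N\geq3$, $0<\mu<N$, and the Riesz potential $I_\mu$ is a positive multiple of $|x|^{-\mu}$. This is the conformally invariant member of the family of Choquard equations, whose study goes back to Lieb \cite{L77}. Its exponent comes from the Hardy-Littlewood-Sobolev (HLS) inequality \cite[Theorem 4.3]{LL}. We write
$$
K_sg(x)=\int_{\R^N}\frac{g(y)}{|x-y|^{s}}\,dy,\qquad 2^\ast=\frac{2N}{N-2}.
$$

\begin{Prop}\label{HLS}
For $0<s<N$, the operator $K_s$ is bounded from $L^{\frac{2N}{2N-s}}(\R^N)$ to $L^{\frac{2N}{s}}(\R^N)$.
\end{Prop}

The local counterpart of \eqref{cc} is
\begin{equation}\label{local}
-\Delta u=u^{\frac{N+2}{N-2}},\quad x\in\R^N.
\end{equation}
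Caffarelli, Gidas and Spruck \cite{CGS} classified its positive solutions by moving planes, with no assumption at infinity. Li and Zhu \cite{LZhu} gave a proof by moving spheres, which Li and Zhang \cite{LZhang} simplified. The two methods were carried over to integral equations by Chen, Li and Ou \cite{CLO} and by Li \cite{Li}, respectively.

After $u$ is multiplied by a constant, the integral form of \eqref{cc} is the system
\begin{equation}\label{Sys}
u=K_{N-2}\left(vu^{p-1}\right),\qquad v=K_\mu\left(u^{p}\right).
\end{equation}
Our purpose is to give a simple proof of the main theorem of Du and Yang \cite{DY}.

\begin{thm}\label{TH}
Let $N\geq3$, $0<\mu<N$ and $\mu\leq4$. If $(u,v)\in L^{2^\ast}_{loc}(\R^N)\times L^{\frac{2N}{\mu}}_{loc}(\R^N)$ is a positive solution of \eqref{Sys}, then there are $x_0\in\R^N$ and $c,c',t>0$ such that
\begin{equation}\label{class}
u(x)=c\left(\frac{t}{t^2+|x-x_0|^2}\right)^{\frac{N-2}{2}},\qquad
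v(x)=c'\left(\frac{t}{t^2+|x-x_0|^2}\right)^{\frac{\mu}{2}}.
\end{equation}
In particular, $u$ and $v$ are radially symmetric about $x_0$.
\end{thm}

\begin{Rem}\label{weak}
The theorem covers the positive weak solutions $u\in D^{1,2}(\R^N)$ of \eqref{cc}. Indeed, after the normalization above, Proposition \ref{HLS} shows that $v=K_\mu(u^p)$ lies in $L^{2N/\mu}(\R^N)$ and that $u-K_{N-2}(vu^{p-1})$ is a harmonic function in $L^{2^\ast}(\R^N)$, hence zero.
\end{Rem}

The proof in \cite{DY} obtains radial symmetry by moving planes, determines the decay at infinity, and then identifies the profile. An independent classification is due to Guo, Hu, Peng and Shuai \cite{GHPS}, and the case $\mu=4$ was treated earlier in \cite{Liu,MWX}. The most direct earlier argument known to us is that of Dai, Liu and Qin \cite{DLQ}, who apply moving spheres to continuous solutions of a larger class of equations, including $\mu>4$. To reach Theorem \ref{TH} by that method, on the pattern of \cite{Li}, one proves regularity, starts the spheres, shows by estimates near the limiting sphere that they can stop only at a symmetry, and applies the calculus lemmas of \cite{LZhu,LZhang}.

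We specify the sphere of symmetry in advance. The idea is easiest to see, formally, for \eqref{local}. Put $f(u)=u^{\frac{N+2}{N-2}}$ and choose a ball $B$, with any prescribed center, on which $-\Delta-f'(u)$ has first Dirichlet eigenvalue zero. Let $\varphi>0$ be the eigenfunction. The Kelvin transform $\tilde u$ of $u$ in $\partial B$ solves the same equation with the same boundary values, so
$$
0=\int_B\varphi\,\big(-\Delta-f'(u)\big)(\tilde u-u)=\int_B\varphi\,\big[f(\tilde u)-f(u)-f'(u)(\tilde u-u)\big].
$$
Since $f$ is strictly convex, $\tilde u=u$. For \eqref{Sys} the convexity we need is that of $u^{p-1}$. This is the condition $p\geq2$, which is exactly the hypothesis $\mu\leq4$.

A second observation completes the proof. If $u$ is invariant under inversion in the sphere of center $a$ and radius $r(a)$, then $r(a)^2$ is the second moment about $a$ of a fixed probability measure. It is therefore a quadratic polynomial in $a$, while $u(a)$ is a constant multiple of $r(a)^{2-N}$. This takes the place of the characterization of inversion invariant functions in \cite{LZhu,LZhang} and of its extension to measures by Frank and Lieb \cite{FL}.

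Thus the proof needs no regularity theory, no estimates on narrow regions or small sets, and no asymptotics at infinity. It uses the HLS and Sobolev inequalities without sharp constants, Rellich's theorem, and the Green function of a ball.

Several ingredients are known. Testing against a first eigenfunction is the classical way to prove uniqueness at the turning point of a convex problem \cite{KK,CR}. Pacella \cite{P} combined convexity with first eigenvalues on half domains to obtain symmetry in hyperplanes; see also \cite{PW} and, for cooperative systems, \cite{DP}. The plan of finding a sphere of symmetry about every point is that of Li and Zhu. To our knowledge, the choice of these spheres by an eigenvalue and the second moment argument have not been used in this classification problem before.

The same tools prove nondegeneracy. Let $U_\mu$ be a solution of \eqref{cc} of the form \eqref{class}.

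\begin{thm}\label{TH3}
Let $N\geq3$ and $0<\mu<N$. Every solution $\psi\in D^{1,2}(\R^N)$ of
\begin{equation}\label{lin}
-\Delta\psi=(p-1)\left(I_\mu\ast U_\mu^{p}\right)U_\mu^{p-2}\psi+p\left(I_\mu\ast(U_\mu^{p-1}\psi)\right)U_\mu^{p-1}
\end{equation}
is a linear combination of $\partial_tU_\mu,\partial_1U_\mu,\dots,\partial_NU_\mu$.
\end{thm}

This is proved in \cite{DY} for $N=3,4$ and $\mu$ near $N$. Nondegeneracy in the full range is due to Li, Liu, Tang and Xu \cite{LLTX}, who use spherical harmonics and the Funk-Hecke formula. We need neither.

Section 2 produces the spheres of symmetry, and Section 3 completes the proof of Theorem \ref{TH}. Theorem \ref{TH3} is proved in Section 4.

\section{Symmetry}

In this section and the next, $(u,v)$ is as in Theorem \ref{TH}, so that $p\geq2$. Relations between functions are understood almost everywhere, and $h^{\pm}=\max\{\pm h,0\}$.

For a ball $B=B_r(a)$ and $s\in\R$, set
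$$
\rho(x)=\frac{r}{|x-a|},\qquad x^\ast=a+\rho(x)^2(x-a),\qquad T_sg(x)=\rho(x)^sg(x^\ast).
$$
Each $T_s$ is an involution. The Kelvin transforms of $u$ and $v$ are $\tilde u=T_{N-2}u$ and $\tilde v=T_\mu v$. The value of $p$ gives
\begin{equation}\label{weights}
T_{2N-\mu}(u^p)=\tilde u^p,\qquad T_{N+2}(vu^{p-1})=\tilde v\tilde u^{p-1}.
\end{equation}
For $x,y\in B$ and $0<s<N$, set
$$
\delta_B(x)=\frac{r^2-|x-a|^2}{r},\qquad d(x,y)=\big(|x-y|^2+\delta_B(x)\delta_B(y)\big)^{1/2},
$$
$$
G_sg(x)=\int_B\left(\frac1{|x-y|^s}-\frac1{d(x,y)^s}\right)g(y)\,dy.
$$
The kernel of $G_s$ is symmetric, strictly positive and at most $|x-y|^{-s}$. With $\kappa=(N-2)|\mathbb S^{N-1}|$, the operator $\kappa^{-1}G_{N-2}$ is the Dirichlet Green operator of $-\Delta$ in $B$. We begin with a standard identity, see \cite{Li}.

\begin{lem}\label{diff}
If $0<s<N$ and $K_s|g|$ is finite almost everywhere, then
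$$
T_sK_sg-K_sg=G_s(T_{2N-s}g-g)\quad\text{in }B.
$$
\end{lem}

\begin{proof}
For $x,y\in B\setminus\{a\}$ we have $|x^\ast-y^\ast|=\rho(x)\rho(y)|x-y|$, $|x-y^\ast|=\rho(y)d(x,y)$ and $dy^\ast=\rho(y)^{2N}dy$. Write $\hat g=T_{2N-s}g$ and map the exterior of $B$ to $B$ by the inversion. This gives
$$
K_sg(x)=\int_B\left(\frac{g(y)}{|x-y|^s}+\frac{\hat g(y)}{d(x,y)^s}\right)dy,\qquad
T_sK_sg(x)=\int_B\left(\frac{g(y)}{d(x,y)^s}+\frac{\hat g(y)}{|x-y|^s}\right)dy,
$$
and we subtract.
\end{proof}

The linearization of \eqref{Sys} on $B$ is described by the operators
\begin{equation}\label{ML}
Mh=(p-1)vu^{p-2}h+p\,u^{p-1}G_\mu(u^{p-1}h),\qquad L=G_{N-2}M.
\end{equation}
The operator $M$ is symmetric. If $h\geq0$ and $h\not\equiv0$, then $Mh>0$ and $Lh>0$ in $B$. Put
$$
Q(h)=\kappa\int_Bh\,Mh,\qquad \Lambda(B)=\sup\big\{Q(h):h\in H^1_0(B),\ \|\nabla h\|_2\leq1\big\}.
$$
Thus $\Lambda(B)=1$ expresses that $-\Delta-\kappa M$ has first Dirichlet eigenvalue zero.

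\begin{lem}\label{eig}
There is a positive $\varphi\in H^1_0(B)$ with $L\varphi=\Lambda(B)\varphi$. For fixed $a$, the function $r\mapsto\Lambda(B_r(a))$ is continuous and tends to $0$ as $r\to0$.
\end{lem}

\begin{proof}
Let $q=\frac{2N}{N+2-\mu}$. Since $p\geq2$, H\"older's inequality shows that the coefficients $A=vu^{p-2}$ and $b=u^{p-1}$ of $M$ lie in $L^{N/2}_{loc}$ and $L^q_{loc}$. The H\"older and HLS inequalities give, for arbitrary functions on $B$,
\begin{equation}\label{bound}
\|Ah\|_{\frac{2N}{N+2}}\leq\|A\|_{\frac N2}\|h\|_{2^\ast},\qquad
\|b_1G_\mu(b_2h)\|_{\frac{2N}{N+2}}\leq C\|b_1\|_q\|b_2\|_q\|h\|_{2^\ast}.
\end{equation}
By Sobolev's inequality, $Q$ therefore depends continuously on $(A,b)\in L^{N/2}(B)\times L^q(B)$, uniformly on the unit ball of $H^1_0(B)$. If $A$ and $b$ are bounded, $Q$ is continuous on $L^2(B)$, and so weakly continuous on that unit ball by Rellich's theorem. By approximation, the weak continuity holds in general. Hence the supremum $\Lambda(B)>0$ is attained at some $\varphi$, and we may take $\varphi\geq0$ because $Q(|h|)\geq Q(h)$. The Euler-Lagrange equation $-\Lambda(B)\Delta\varphi=\kappa M\varphi$ says that $L\varphi=\Lambda(B)\varphi$, whence $\varphi>0$.

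Rescaling $B_r(a)$ to $B_1(0)$ replaces the coefficients by $r^2A(a+r\,\cdot)$ and $r^{N/q}b(a+r\,\cdot)$. In $L^{N/2}(B_1(0))$ and $L^q(B_1(0))$ these depend continuously on $r$ and tend to $0$ as $r\to0$. This proves the second assertion.
\end{proof}

The weight $\omega=M\varphi$ is positive and lies in $L^{\frac{2N}{N+2}}(B)$ by \eqref{bound}. Since $G_{N-2}$ and $M$ are symmetric, Tonelli's theorem gives
\begin{equation}\label{test}
\int_B\omega\,Lh=\int_BL\varphi\,Mh=\Lambda(B)\int_B\omega h<\infty\qquad\text{for }0\leq h\in L^{2^\ast}(B).
\end{equation}
The next lemma is the main step.

\begin{lem}\label{key}
{\rm(i)} If $\Lambda(B)\leq1$, then $u\leq\tilde u$ in $B$.

{\rm(ii)} If $\Lambda(B)=1$, then $u=\tilde u$ and $v=\tilde v$ in $\R^N$.
\end{lem}

\begin{proof}
Let $w=\tilde u-u$ and $z=\tilde v-v$. By Lemma \ref{diff} and \eqref{weights},
\begin{equation}\label{wz}
w=G_{N-2}(\tilde v\tilde u^{p-1}-vu^{p-1}),\qquad z=G_\mu(\tilde u^p-u^p)\qquad\text{in }B.
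\end{equation}

(i) Suppose that $w^-\not\equiv0$ in $B$. Since $w^-\leq u$, we have $w^-\in L^{2^\ast}(B)$. By strict convexity, $u^p-\tilde u^p\leq pu^{p-1}w^-$, with strict inequality where $w^->0$. Hence $z^-<pG_\mu(u^{p-1}w^-)$ in $B$. Using $p-1\geq1$, we obtain
\begin{align*}
vu^{p-1}-\tilde v\tilde u^{p-1}&\leq vu^{p-1}-(v-z^-)(u-w^-)^{p-1}\\
&\leq(p-1)vu^{p-2}w^-+u^{p-1}z^-<Mw^-.
\end{align*}
Thus $w^-<Lw^-$ in $B$, and \eqref{test} gives $\Lambda(B)>1$.

(ii) By (i), $w\geq0$ in $B$. Suppose that $w\not\equiv0$ there. Strict convexity now gives $z>pG_\mu(u^{p-1}w)$, so
$$
\tilde v\tilde u^{p-1}-vu^{p-1}=v(\tilde u^{p-1}-u^{p-1})+\tilde u^{p-1}z\geq(p-1)vu^{p-2}w+u^{p-1}z>Mw.
$$
Thus $Lw<w$ in $B$. As $w$ is not known to lie in $L^{2^\ast}(B)$, we test with $h=\min\{w,k\varphi\}$, where $k$ is so large that $\{w<k\varphi\}$ has positive measure. We have
$$
Lh\leq\min\{Lw,k\varphi\}\leq h,
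$$
and $Lh<h$ on that set. This contradicts \eqref{test}. Hence $w=0$ in $B$, and $z=0$ in $B$ by \eqref{wz}. Since $T_{N-2}w=-w$ and $T_\mu z=-z$, both also vanish outside $B$.
\end{proof}

It remains to find a ball with $\Lambda=1$. The limit taken in the next proof is a form of \cite[Lemma 11.2]{LZhang}.

\begin{lem}\label{sym}
For every $a\in\R^N$ there is $r(a)>0$ such that $u=\tilde u$ and $v=\tilde v$ for the ball $B_{r(a)}(a)$.
\end{lem}

\begin{proof}
By Lemmas \ref{eig} and \ref{key}(ii) and the intermediate value theorem, we only have to exclude that $\Lambda(B_r(a))<1$ for all $r$. Suppose this is so, and let $B$ be any ball. For large $r$ we have $B\subset B_r(a)$ and $\delta_B\leq\delta_{B_r(a)}$ in $B$, so the kernel of $G_\mu$ for $B$ is at most the kernel for $B_r(a)$. Testing with the eigenfunction of $B$ gives $\Lambda(B)\leq\Lambda(B_r(a))<1$. By Lemma \ref{key}(i), $u\leq\tilde u$ in $B$.

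Now let $B$ increase to a half-space $H$, remaining tangent to $\partial H$ at a fixed point. Locally uniformly, $\rho\to1$ and $x^\ast\to Rx$, where $R$ is the reflection in $\partial H$. Hence, for $0\leq\eta\in C_c(H)$,
$$
\int u\eta\leq\int\tilde u\eta=\int u\,T_{N+2}\eta\longrightarrow\int u\,(\eta\circ R).
$$
So $u\leq u\circ R$ in $H$, and the opposite half-space gives $u=u\circ R$. Being invariant under all reflections, and so under all translations, $u$ is a positive constant. But then $v=K_\mu(u^p)\equiv\infty$, a contradiction.
\end{proof}

\section{Uniqueness}

The form of the solution follows from one change of variables. Note that $s$ may be negative in the next lemma.

\begin{lem}\label{moment}
Let $s\in\R$ and $g\geq0$. If $T_{2N-s}g=g$ for the ball $B_r(a)$, then
$$
\int_{\R^N}|a-y|^{-s}g(y)\,dy=r^{-s}\int_{\R^N}g(y)\,dy.
$$
\end{lem}

\begin{proof}
We have $\int g(y)\,dy=\int\rho(y)^{2N}g(y^\ast)\,dy=\int\rho(y)^sg(y)\,dy$.
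\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH}]
Let $r(a)$ be given by Lemma \ref{sym}. By \eqref{weights}, Lemma \ref{moment} applies to the two integrals in \eqref{Sys}. At every point $a$ where \eqref{Sys} holds, it gives
\begin{equation}\label{uv}
u(a)=c_1r(a)^{2-N},\qquad v(a)=c_2r(a)^{-\mu}.
\end{equation}
Here $c_1=\int vu^{p-1}$ and $c_2=\int u^p$ are positive and independent of $a$. They are finite because $u$ and $v$ are finite almost everywhere.

Each of the inversions preserves the measure $u^{2^\ast}dx$, so
$$
\int_{\R^N}u^{2^\ast}=2\int_{B_{r(a)}(a)}u^{2^\ast}<\infty\qquad\text{for every }a.
$$
By absolute continuity of the integral, $\inf_ar(a)>0$. Hence $u$ is bounded by \eqref{uv}, and
$$
g=u^{\frac{2N+2}{N-2}}=u^{2^\ast}u^{\frac2{N-2}}
$$
is integrable. Since $T_{2N+2}g=g$ for each ball $B_{r(a)}(a)$, Lemma \ref{moment} with $s=-2$ yields
$$
r(a)^2=\frac{\int|a-y|^2g(y)\,dy}{\int g(y)\,dy}.
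$$
In particular, the probability density $g/\int g$ has a finite second moment. If $x_0$ is its mean and $t^2>0$ is its second moment about $x_0$, the right side equals $t^2+|a-x_0|^2$. Substituting in \eqref{uv} gives \eqref{class}.
\end{proof}

\section{Nondegeneracy}

Here $0<\mu<N$ is arbitrary. We apply a Perron-Frobenius argument to functions that are odd under an inversion. Such arguments are a familiar tool for nondegeneracy, see for instance \cite{Len,FW}.

\begin{proof}[\bf Proof of Theorem \ref{TH3}]
After a translation, a dilation and the normalization leading to \eqref{Sys}, $U_\mu$ becomes $u=c(1+|x|^2)^{-\frac{N-2}2}$. For $a\in\R^N$, take $B=B_r(a)$ with $r^2=1+|a|^2$. Then $1+|x^\ast|^2=\rho(x)^2(1+|x|^2)$, so $\tilde u=u$. By Lemma \ref{moment}, $v=K_\mu(u^p)$ is a multiple of $(1+|x|^2)^{-\mu/2}$. Thus $\tilde v=v$ and $vu^{p-2}\in L^{N/2}(\R^N)$. As in \eqref{bound} and Remark \ref{weak}, a solution $\psi\in D^{1,2}(\R^N)$ of \eqref{lin} satisfies
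$$
\psi=K_{N-2}F,\qquad F=(p-1)vu^{p-2}\psi+p\,u^{p-1}K_\mu(u^{p-1}\psi)\in L^{\frac{2N}{N+2}}(\R^N).
$$
Put $\tilde\psi=T_{N-2}\psi$ and define $M$ and $L$ by \eqref{ML}. Lemma \ref{diff} gives
\begin{equation}\label{odd}
F-T_{N+2}F=M(\psi-\tilde\psi),\qquad \psi-\tilde\psi=L(\psi-\tilde\psi)\qquad\text{in }B.
\end{equation}

The functions $\partial_tU_\mu,\partial_1U_\mu,\dots,\partial_NU_\mu$ solve \eqref{lin}. Their span $\mathcal Z$ contains
$$
\varphi=\frac{1+2a\cdot x-|x|^2}{(1+|x|^2)^{N/2}}=\frac{r^2-|x-a|^2}{(1+|x|^2)^{N/2}},
$$
which is positive in $B$ and satisfies $\tilde\varphi=-\varphi$. By \eqref{odd}, $L\varphi=\varphi$. As in \eqref{test}, the weight $\omega=M\varphi>0$ therefore satisfies $\int_B\omega\,Lh=\int_B\omega h<\infty$ for $0\leq h\in L^{2^\ast}(B)$.

Subtracting an element of $\mathcal Z$, we may assume that $\psi$ is orthogonal to $\mathcal Z$ in $L^2(\R^N,(1+|x|^2)^{-2}dx)$. We must show that $\psi=0$. The function $h=\psi-\tilde\psi\in L^{2^\ast}(B)$ has one sign in $B$. Otherwise $|h|=|Lh^+-Lh^-|<L|h|$, which is impossible on integrating against $\omega$. On the other hand, mapping the exterior of $B$ to $B$ gives
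$$
0=\int_{\R^N}\frac{\psi\varphi}{(1+|x|^2)^2}\,dx=\int_B\frac{h\varphi}{(1+|x|^2)^2}\,dx.
$$
Hence $h=0$, and \eqref{odd} gives $T_{N+2}F=F$. This holds for every $a$. Lemma \ref{moment}, applied to $F^+$ and $F^-$, shows that $F$ is integrable and that
$$
\psi(a)=(1+|a|^2)^{-\frac{N-2}2}\int_{\R^N}F\qquad\text{for almost every }a.
$$
So $\psi=\gamma u$ for a constant $\gamma$. Then $F=(2p-1)\gamma vu^{p-1}$, and $\psi=K_{N-2}F=(2p-1)\psi$. Since $p>1$, we conclude that $\psi=0$.
\end{proof}

\end{document}
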